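\documentclass[aps,amsmath,amssymb,nofootinbib,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{braket}
\newcommand{\average}[1]{\left\langle#1\right\rangle}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{Irreversible Work versus Fidelity for finite quenches in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the irreversible work of a zero-temperature sudden quench to the ground-state fidelity $F$, for any quench amplitude $\delta$ and any number $N$ of sites. For every local Hamiltonian, gapped or not, a mean irreversible work $\overline{W}$ forces $-\ln F\geq c\,\overline{W}^{3/2}/(\delta\sqrt{N})$ at bounded $\delta$, so that extensive work implies an overlap exponentially small in the volume. The underlying inequality is optimal, constant included. For Hamiltonians without sign problem we prove a converse: along a gapped path $-\ln F$ is extensive if and only if the work is. For transverse-field spin models with a stable gap we show that the fidelity susceptibility gives the exact leading order of $\ln F$ uniformly in $N$. Applied to the critical quantum Ising model in any dimension, the bound gives a fidelity decay rate at least linear in the amplitude of a longitudinal quench.
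\end{abstract}
\maketitle

\section{Introduction}

A recurring question in quantum thermodynamics is how much the energetic cost of a process reveals about the states it connects. The simplest setting is a sudden quench at zero temperature, where the irreversible work is the energy left above the final ground state \cite{Silva}. This quantity is fixed by the ground-state energy as a function of the control parameter, and it becomes singular at a quantum phase transition \cite{Dorner,Mascarenhas,Bayat}.

The same transitions are detected by the fidelity $F$, the overlap of the two ground states, and by the fidelity susceptibility (FS) \cite{Zanardi,You,Gu}. The FS and the second derivative of the energy have similar perturbative expansions \cite{Chen,Albuquerque}. Paganelli and Apollaro \cite{PA} related the FS to the rescaled irreversible work (RIW) of an infinitesimal quench, through an identity containing a sum over all excited states. For the quantum Ising chain they found that the FS diverges faster than the RIW.

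That identity is obtained by sending the amplitude $\delta$ to zero at fixed size $N$, so that $F$ stays close to one. A macroscopic sample is in the opposite regime, where $F$ is expected to decay exponentially with $N$. Exact solutions and scaling arguments support this picture \cite{Zhou,RD,GS}, and it enters estimates of the breakdown of adiabaticity \cite{Lychkovskiy,ChenCheianov}. General rigorous results are much weaker. The concentration bound of Ref.~\cite{KAAV} gives $F\leq e^{-c\sqrt{N}}$ for two gapped ground states with macroscopically different magnetizations, and the bounds of Ref.~\cite{Anshu}, which assume clustering, are stretched exponentials too. Gaussian concentration is known for special states, such as outputs of shallow circuits \cite{AnshuMetger}, while cluster expansions require weak coupling \cite{Yarotsky}. We know of no earlier volume-order bound on $F$ in terms of the work for general interacting systems.

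The aim of this paper is to connect work and fidelity without taking $\delta\to0$ first. We obtain three results. The first is an optimal upper bound on $F$ in terms of the irreversible work, which needs no gap, no clustering and no translation invariance [Eqs.~(\ref{eq:main}) and (\ref{eq:local})]. The second is a converse for Hamiltonians without sign problem [Eqs.~(\ref{eq:sandwich}) and (\ref{eq:gapped})]. The third states that, for transverse-field models with a stable gap, the relation of Ref.~\cite{PA} remains valid when the thermodynamic limit is taken first [Eq.~(\ref{eq:exact})].

Sec.~\ref{S.Def} fixes the notation. The three results are derived in Secs.~\ref{S.Upper}, \ref{S.Lower} and \ref{S.FS}, respectively. Sec.~\ref{S.Ising} applies them to quantum Ising models, and Sec.~\ref{S.Concl} contains our conclusions.

\section{Fidelity and irreversible work}\label{S.Def}

Consider, on a finite-dimensional Hilbert space, the family
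\begin{equation}
H(\mu)=H_0+\mu H_1 ,
\end{equation}
with ground-state energy $E_0(\mu)$ and a normalized ground state $\psi_\mu$. We fix $\lambda$ and $\delta>0$, set $\lambda_\pm=\lambda\pm\delta$ and $\psi_\pm=\psi_{\lambda_\pm}$, and study
\begin{equation}
F=\left|\braket{\psi_-|\psi_+}\right| .
\end{equation}
The irreversible work of the sudden quench $\mu\to\lambda_\pm$ is
\begin{equation}
W_\pm(\mu)=\bra{\psi_\mu}H(\lambda_\pm)\ket{\psi_\mu}-E_0(\lambda_\pm).
\end{equation}
We will use the smaller of the two works, $W_*(\mu)=\min\{W_+(\mu),W_-(\mu)\}$, and their mean at the midpoint,
\begin{equation}\label{eq:Wbar}
\overline{W}=\frac{W_+(\lambda)+W_-(\lambda)}{2}=E_0(\lambda)-\frac{E_0(\lambda_+)+E_0(\lambda_-)}{2}.
\end{equation}

For a Hamiltonian $H$ with a unique ground state $\ket{0}$ and excitation energies $\omega_n=E_n-E_0$, a Hermitian operator $O$ has the spectral measure and moments
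\begin{equation}
\sigma_O=\sum_{n\neq0}|\bra{n}O\ket{0}|^2\,\delta_{\omega_n},\qquad m_r(O)=\int\omega^r\,d\sigma_O .
\end{equation}
Writing $\ad_H O=[H,O]$, the positive odd moments obey the sum rules
\begin{equation}\label{eq:sumrule}
m_r(O)=\tfrac12\bra{0}[O,\ad_H^rO]\ket{0},\qquad r=1,3,5,\ldots
\end{equation}
The FS is $\chi_F=m_{-2}(H_1)$ and the RIW is $\tilde W=m_{-1}(H_1)=-E_0''/2$. At fixed size and for $\delta\to0$ one has $-\ln F\simeq2\delta^2\chi_F$ and $\overline W\simeq\delta^2\tilde W$. The identity of Ref.~\cite{PA} reads
\begin{equation}\label{eq:PA}
\tilde W=-E_0\chi_F+\sum_{n\neq0}E_n\frac{|\bra{n}H_1\ket{0}|^2}{\omega_n^2}.
\end{equation}
If the ground state is unique along the path, the Hellmann-Feynman theorem gives
\begin{equation}\label{eq:Wpm}
W_\pm(\mu)=E_0(\mu)+(\lambda_\pm-\mu)E_0'(\mu)-E_0(\lambda_\pm),\qquad
W_\pm'(\mu)=2(\mu-\lambda_\pm)\tilde W(\mu).
\end{equation}
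Hence on $[\lambda_-,\lambda_+]$ the function $W_-$ increases from zero and $W_+$ decreases to zero.

An operator on $N$ sites is called $(k,g)$-local if $O=\sum_Xo_X$, where $o_X$ acts on a nonempty set $X$ of at most $k$ sites and $\sum_{X\ni j}\|o_X\|\leq g$ for every site $j$. No geometry is assumed. The commutator of two local operators is again local, with constants independent of $N$. If each $O_i$ is $(k,g_i)$-local, then
\begin{equation}\label{eq:nested}
\left\|[O_n,[\ldots,[O_1,O_0]\ldots]]\right\|\leq N\,n!\,(2k)^n\,g_0g_1\cdots g_n .
\end{equation}
This standard estimate \cite{AKL} holds because the $i$-th commutator acts on terms supported on at most $ik$ sites, and so contributes a factor of at most $2ikg_i$.

\section{Irreversible work at $T=0$ and an upper bound on the fidelity}\label{S.Upper}

\subsection{Quenches of arbitrary amplitude}

We tilt the two ground states towards each other with $e^{\pm tH_1}$. The device is that of Combes and Thomas \cite{CT} and of Agmon \cite{Agmon} for Schr\"odinger operators, with $H_1$ in the role of the position. The integration over $t$ is analogous to the Herbst argument \cite{Ledoux}. The energetic cost of the tilt is described by
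\begin{equation}
K(t)=H_0-\tfrac12\left(e^{tH_1}H_0e^{-tH_1}+e^{-tH_1}H_0e^{tH_1}\right)
=-\sum_{n\geq1}\frac{t^{2n}}{(2n)!}\,\ad_{H_1}^{2n}H_0 .
\end{equation}
Let $\kappa$ be any continuous increasing bijection from an interval $[0,t_0)$, with $t_0\leq\infty$, onto $[0,\infty)$ such that $K(t)\leq\kappa(t)$ as operators. We denote its inverse by $\theta$.

Define $\phi_\pm(t)=e^{\pm tH_1}\psi_\pm$, and let $a_\pm(t)$ be the expectation value of $H_1$ in the normalized state $\phi_\pm(t)/\|\phi_\pm(t)\|$. The tilt leaves the overlap unchanged, so $F\leq\|\phi_-(t)\|\,\|\phi_+(t)\|$. Since $\partial_t\ln\|\phi_\pm\|=\pm a_\pm$, for every $t_1\geq0$ we have
\begin{equation}\label{eq:tilt}
-\ln F\geq\int_0^{t_1}\left[a_-(t)-a_+(t)\right]dt .
\end{equation}
The vector $\phi_\pm$ is an eigenvector of $e^{\pm tH_1}H(\lambda_\pm)e^{\mp tH_1}$ with the real eigenvalue $E_0(\lambda_\pm)$. The Hermitian part of this operator is $H(\lambda_\pm)-K(t)$. Therefore the mean value of $H(\lambda_\pm)$ in the tilted state is at most $E_0(\lambda_\pm)+\kappa(t)$. Using the same state as a trial state for $H(\mu)$, we get, for all $\mu$,
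\begin{equation}\label{eq:var}
E_0(\mu)\leq E_0(\lambda_\pm)+\kappa(t)+(\mu-\lambda_\pm)\,a_\pm(t).
\end{equation}
Setting $\mu=\lambda$ and adding the two inequalities gives $\delta\,(a_--a_+)\geq2[\overline W-\kappa(t)]$. We insert this in Eq.~(\ref{eq:tilt}) with $t_1=\theta(\overline W)$. The identity $\int_0^{t_1}[\overline W-\kappa(t)]\,dt=\int_0^{\overline W}\theta(u)\,du$ then yields the main result of this section,
\begin{equation}\label{eq:main}
-\ln F\geq\frac{2}{\delta}\int_0^{\overline W}\theta(u)\,du .
\end{equation}
Eq.~(\ref{eq:main}) holds for every $\delta$ and, in case of degeneracy, for every choice of the two ground states.

When the ground state is unique on $[\lambda_-,\lambda_+]$, we can use all values of $\mu$ at once. By Eq.~(\ref{eq:Wpm}), the inequality (\ref{eq:var}) is equivalent to
\begin{equation}
(\mu-\lambda_\pm)\left[a_\pm(t)-E_0'(\mu)\right]\geq W_\pm(\mu)-\kappa(t).
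\end{equation}
For $0<t\leq t_1=\theta(\max_\mu W_*)$, the set $I_t=\{\mu\in[\lambda_-,\lambda_+]:W_*(\mu)\geq\kappa(t)\}$ is a nonempty interval that excludes $\lambda_\pm$. On it $a_+(t)\leq E_0'(\mu)\leq a_-(t)$, and so $a_--a_+\geq2\int_{I_t}\tilde W\,d\mu$. Exchanging the integrals in Eq.~(\ref{eq:tilt}), we find
\begin{equation}\label{eq:refined}
-\ln F\geq2\int_{\lambda_-}^{\lambda_+}\tilde W(\mu)\,\theta\big(W_*(\mu)\big)\,d\mu .
\end{equation}
If $\kappa(t)\simeq ft^2$ at small $t$, the limit $\delta\to0$ of Eq.~(\ref{eq:refined}) at fixed size is $\chi_F\geq\tilde W^{3/2}/\sqrt f$. Since $m_1(H_1)\leq f$, this limit also follows from the familiar moment inequality $m_{-1}^3\leq m_{-2}^2\,m_1$. The new content of Eqs.~(\ref{eq:main}) and (\ref{eq:refined}) is that they apply however small $F$ is.

\subsection{Local Hamiltonians}

Let $H_0$ be $(k,J)$-local and $H_1$ be $(k,g)$-local. By Eq.~(\ref{eq:nested}) we may take
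\begin{equation}
\kappa(t)=NJ\,\frac{(2gkt)^2}{1-(2gkt)^2},\qquad\theta(u)=\frac{1}{2gk}\sqrt{\frac{u}{NJ+u}} .
\end{equation}
In terms of the work per site $\overline w=\overline W/N$, which is at most $g\delta$, Eq.~(\ref{eq:main}) gives
\begin{equation}\label{eq:local}
-\frac{\ln F}{N}\geq\frac{2}{3gk}\,\frac{\overline w^{\,3/2}}{\delta\sqrt{J+\overline w}} .
\end{equation}
Two consequences are immediate. First, suppose that $E_0(\mu)/N$ converges as $N\to\infty$. The limit is concave, so by Eq.~(\ref{eq:Wbar}) the fidelity is exponentially small in $N$ unless the energy density is affine on $[\lambda_-,\lambda_+]$. Second, for $\delta\leq1$,
\begin{equation}\label{eq:faster}
-\frac{\ln F}{N\delta^2}\geq\frac{2}{3gk\sqrt{J+g}}\left(\frac{\overline w}{\delta^2}\right)^{3/2}.
\end{equation}
Whenever the rescaled work diverges, the rescaled logarithmic fidelity diverges at least as its $3/2$ power. The ordering found in Ref.~\cite{PA} for the Ising chain thus holds for all local Hamiltonians, also when $N\to\infty$ comes first.

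The work of the single quench $\lambda_-\to\lambda_+$ cannot replace $\overline W$. For a classical Ising ferromagnet prepared in the symmetric superposition of its two ground states, switching on a longitudinal field produces extensive irreversible work, while $F=1/\sqrt2$.

\subsection{Optimality}

For independent spins, $H(\mu)=-\sum_j(\sigma_j^z+\mu\sigma_j^x)$, we may take $\kappa=N(\cosh2t-1)$. At $\lambda=0$ we have $-\ln F=\frac N2\ln(1+\delta^2)$ and $\overline w=\sqrt{1+\delta^2}-1$. As $\delta\to0$ the two sides of Eq.~(\ref{eq:local}) are of the same order, so the power $3/2$ there cannot be lowered. Moreover, both sides of Eq.~(\ref{eq:refined}) are asymptotic to $N\delta^2/2$.

Eq.~(\ref{eq:main}) is also saturated at finite work. Take a particle on the sites $x=-L,\ldots,L$, with $H_0=-\sum_x(\ket{x}\bra{x+1}+\mathrm{h.c.})$ and $H_1=x$. Here $\kappa(t)=2(\cosh t-1)$ is allowed. Set $\lambda=0$ and $\delta=b/L$ with $b>0$ fixed, and let $\ell=\lfloor\sqrt L\rfloor$. We have $E_0(0)\to-2$ and $E_0(\pm\delta)\geq-2-b$. A trial state supported on the $\ell$ outermost sites shows that $E_0(\pm\delta)\to-2-b$, so $\overline W\to b$ as $L\to\infty$.

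Let $c_n>0$ be the amplitude of $\psi_+$ at $x=n-L$, and put $\rho_n=c_{n-1}/c_n$. The eigenvalue equation gives $\rho_n\leq2+\delta n-c_{n+1}/c_n$. For $1\leq n\leq L$ define $\vartheta=\theta(\delta(n+\ell))$, so that $2+\delta j\leq2\cosh\vartheta$ for $j\leq n+\ell$. Iterating downwards from $\rho_{n+\ell}\leq2\cosh\vartheta$, we obtain
\begin{equation}
\rho_n\leq\frac{\sinh[(\ell+2)\vartheta]}{\sinh[(\ell+1)\vartheta]}\leq\frac{\ell+2}{\ell+1}\,e^{\vartheta}.
\end{equation}
Since $E_0$ is even and concave, $\bra{\psi_+}x\ket{\psi_+}\leq0$. Markov's inequality then gives $c_n\geq1/(L+1)$ for some $n\leq L$. By reflection symmetry $F\geq c_L^2$, whence
\begin{equation}
-\ln F\leq2\sum_{n=1}^{L}\theta\big(\delta(n+\ell)\big)+o(L)=\frac2\delta\int_0^b\theta(u)\,du+o(L).
\end{equation}
The ratio of the two sides of Eq.~(\ref{eq:main}) therefore tends to one, for every $b$.

\section{A converse bound in the absence of sign problem}\label{S.Lower}

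A lower bound on $F$ requires more than a gap. Let $A$ be the $2\times2$ matrix with diagonal entries $2$ and off-diagonal entries $-1$, and interpolate linearly between the $3\times3$ matrices $0\oplus A$ and $A\oplus0$. The intermediate matrices are irreducible and tridiagonal, so the gap never closes, yet the two end ground states are orthogonal.

We therefore assume that, in some orthonormal basis $\ket s$, the off-diagonal elements of $H(\lambda_\pm)$ are $-R^\pm_{ss'}\leq0$ and connect all basis states. Such Hamiltonians are called stoquastic \cite{Stoq}. By the Perron-Frobenius theorem their ground states have amplitudes $\psi_\pm(s)>0$. For a real normalized vector $\xi$ we define
\begin{equation}
h_\pm=\frac{|\xi|}{\psi_\pm},\qquad u_\pm=\ln h_\pm,\qquad D_\pm[\xi]=\sum_s\xi(s)^2u_\pm(s),
\end{equation}
with the convention $u_\pm(s)=0$ where $\xi(s)=0$. Thus $2D_\pm$ is the relative entropy of $\xi^2$ with respect to $\psi_\pm^2$. If $\xi$ is positive, Jensen's inequality gives
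\begin{equation}\label{eq:jensen}
F=\sum_s\xi(s)^2e^{-u_+(s)-u_-(s)}\geq e^{-D_+[\xi]-D_-[\xi]} .
\end{equation}

We estimate $D_\pm$ by differentiating along a path, in the spirit of the entropy-transport inequalities of Otto and Villani \cite{OV}. No logarithmic Sobolev inequality is needed. Let $\xi$ be the unique ground state, of energy $E'$, of a real symmetric matrix $H'$ which is a $C^1$ function of a parameter. We drop the sign label on $u$ and $h$. Normalization gives $\dot\xi\perp\xi$ and $\dot D_\pm=2\braket{\dot\xi|u\xi}$. First-order perturbation theory gives $\bra{\dot\xi}(H'-E')^{-1}\ket{\dot\xi}=m_{-3}(\dot H')$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:Ddot}
|\dot D_\pm|\leq2\sqrt{m_{-3}(\dot H')\,\mathcal E},\qquad\mathcal E=\bra{u\xi}(H'-E')\ket{u\xi}.
\end{equation}
The eigenvalue equation yields the ground-state representation of $\mathcal E$. Combining it with the elementary inequality $xy(\ln x-\ln y)^2\leq(x-y)^2$, we get
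\begin{align}
\mathcal E&=-\tfrac12\sum_{s\neq s'}H'_{ss'}\,\xi(s)\xi(s')\,[u(s)-u(s')]^2\nonumber\\
&\leq\tfrac12\sum_{s\neq s'}|H'_{ss'}|\,\psi_\pm(s)\psi_\pm(s')\,[h(s)-h(s')]^2 .\label{eq:dir}
\end{align}
The same representation for $H(\lambda_\pm)$ shows that
\begin{equation}\label{eq:dirwork}
\tfrac12\sum_{s\neq s'}R^\pm_{ss'}\,\psi_\pm(s)\psi_\pm(s')\,[h(s)-h(s')]^2\leq\bra\xi H(\lambda_\pm)\ket\xi-E_0(\lambda_\pm).
\end{equation}
Indeed, the left side is the excess energy of the vector $|\xi|$, and taking absolute values cannot raise the energy of a stoquastic Hamiltonian.

For the rest of this section let $H_1$ be diagonal in the basis $\ket s$, and choose $H'=H(\mu)$. Then $|H'_{ss'}|=R^\pm_{ss'}$ for $s\neq s'$, so $\mathcal E\leq W_\pm(\mu)$. We integrate Eq.~(\ref{eq:Ddot}) from $\lambda_\pm$, where $D_\pm=0$, to the point where $W_+=W_-$, and apply Eq.~(\ref{eq:jensen}) there. Together with Eq.~(\ref{eq:refined}), this gives
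\begin{equation}\label{eq:sandwich}
2\int_{\lambda_-}^{\lambda_+}\tilde W\,\theta(W_*)\,d\mu\;\leq\;-\ln F\;\leq\;2\int_{\lambda_-}^{\lambda_+}\sqrt{m_{-3}(H_1)\,W_*}\;d\mu\;\leq\;2\int_{\lambda_-}^{\lambda_+}\frac{\sqrt{\tilde W\,W_*}}{\Delta(\mu)}\,d\mu ,
\end{equation}
where $\Delta(\mu)$ is the gap of $H(\mu)$. The two outer members involve no excited-state matrix elements beyond those already summed in the work. For the independent spins considered above, all four members agree to leading order in $\delta$.

Suppose now that $\Delta(\mu)\geq\Delta$ and $\tilde W(\mu)\leq M$ on the whole interval. Let $y$ be the distance from $\lambda_\pm$ and write $\Omega=W_\pm(\lambda)$. By Eq.~(\ref{eq:Wpm}), on the corresponding half interval $\int_0^\delta y\,\tilde W\,dy=\Omega/2$ and $W_*\leq W_\pm\leq\min\{My^2,\Omega\}$. Hence
\begin{equation}
2\int_0^\delta\sqrt{\tilde W\,W_*}\,dy\leq2\left(\frac\Omega2\int_0^\delta\frac{W_\pm}{y}\,dy\right)^{1/2}\leq\Omega\sqrt{1+\ln\frac{M\delta^2}{\Omega}} .
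\end{equation}
The function $x\sqrt{1-\ln x}$ is concave on $(0,1]$, so adding the two halves we arrive at
\begin{equation}\label{eq:gapped}
-\ln F\leq\frac{2\overline W}{\Delta}\sqrt{1+\ln\frac{M\delta^2}{\overline W}}\leq\frac{2M\delta^2}{\Delta}.
\end{equation}
For local Hamiltonians, Eqs.~(\ref{eq:sumrule}) and (\ref{eq:nested}) give $\tilde W\leq m_1/\Delta^2\leq4g^2k^2JN/\Delta^2$, and we may take this value for $M$. A uniform gap along the path then guarantees $F\geq e^{-CN\delta^2}$. Moreover, by Eqs.~(\ref{eq:local}) and (\ref{eq:gapped}), at fixed $\delta$ one has $\ln F=o(N)$ if and only if $\overline W=o(N)$.

\section{Fidelity susceptibility in the thermodynamic limit}\label{S.FS}

The preceding bounds fix the order of $\ln F$ in a gapped phase, but not its coefficient. We now identify the coefficient. In this section $H=H(\lambda)$, and $H_0$, $H_1$ are local with constants independent of $N$.

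We call \textit{admissible} a Hermitian linear combination of $H_0$, $H_1$ and their nested commutators. We assume that the gap is \textit{stable}, in the following sense. There are $\Delta>0$ and numbers $\eta_n>0$, all independent of $N$, such that $H+V$ has a unique ground state with gap at least $\Delta$ whenever $V$ is admissible, with commutators of length at most $n$ and coefficients at most $\eta_n$ in modulus. For finite-range models this is implied by the usual stability of a unique gapped ground state under weak finite-range perturbations, proved for instance in the settings of Refs.~\cite{Yarotsky,MZ}.

Below, admissible operators have bounded length and bounded coefficients. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$ and are uniform in $N$ and in these operators.

\subsection{Perturbation theory uniform in the size}

Let $O$ and $V$ be admissible and $\delta$ small. For the Hamiltonian $H+\delta V$, Eqs.~(\ref{eq:sumrule}) and (\ref{eq:nested}) give $m_r(O)\leq N(r+1)!\,C^{r+1}$ for odd $r>0$. Summing the series of $\sinh c\omega$ and using $\omega\geq\Delta$, we find constants $c,C>0$ such that
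\begin{equation}\label{eq:expmom}
\int e^{c\omega}\,d\sigma_O\leq CN .
\end{equation}
We use the classical solution of Bernstein's approximation problem \cite{Lubinsky}: for every $c>0$, a continuous function of polynomial growth on $\mathbb R$ can be approximated arbitrarily well by polynomials in the norm $\sup_\omega e^{-c|\omega|}|\cdot|$. By symmetrization, even and odd functions are approximated by even and odd polynomials, respectively.

Approximate $\omega^{-1}$ or $\omega^{-3}$ on $[\Delta,\infty)$ by an odd polynomial. By Eqs.~(\ref{eq:sumrule}) and (\ref{eq:expmom}), the corresponding moment is then within $\epsilon N$ of the ground-state expectation value of a local operator $Q$, for any prescribed $\epsilon>0$. Replacing $H$ by $H+\delta V$ changes $Q$ by $O(N\delta)$ in norm. It also changes the ground state, but along $H+xV$, with $Q$ held fixed,
\begin{equation}
\left|\partial_x\average{Q}\right|\leq2\sqrt{m_{-2}(V)\,m_0(Q)}\leq2\Delta^{-2}\sqrt{m_1(V)\,m_1(Q)}=O(N).
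\end{equation}
Since $\epsilon$ is arbitrary, we conclude that
\begin{equation}\label{eq:cont}
m_{-r}(O)\big|_{H+\delta V}=m_{-r}(O)\big|_{H}+o(N),\qquad r=1,3 .
\end{equation}
The second derivative of the ground-state energy along $H+xV$ is $-2m_{-1}(V)$. Integrating twice,
\begin{equation}\label{eq:second}
E_0[H+\delta V]=E_0[H]+\delta\average{V}-\delta^2m_{-1}(V)+o(N\delta^2),
\end{equation}
where from now on unlabelled averages and moments refer to $H$. In the same way, the irreversible work of the quench from $H+\delta V$ to $H+\delta V'$ is $\delta^2m_{-1}(V'-V)+o(N\delta^2)$.

Next we construct a protocol out of nested commutators, as is done for adiabatic gauge potentials \cite{Claeys}. For a function $p_\tau(\omega)$ of $\tau\in[0,\tau_f]$, let $q_\tau=\int_\tau^{\tau_f}p_{\tau'}\,d\tau'$ and
\begin{equation}
I_1(\omega)=\int_0^{\tau_f}\left(\frac{p_\tau^2-2p_\tau}{\omega}+\omega q_\tau^2\right)d\tau,\qquad
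I_2(\omega)=\int_0^{\tau_f}\left(\frac{\dot p_\tau^2}{\omega^3}+\frac{p_\tau^2}{\omega}\right)d\tau .
\end{equation}
For $p_\tau=e^{-\omega\tau}$ and $\tau_f=\infty$ one finds $-I_1=I_2=\omega^{-2}$. These values are approached, uniformly in $\omega\geq\Delta$, by $p^0_\tau=e^{-\omega\tau}-(\tau/\tau_f)e^{-\omega\tau_f}$ as $\tau_f\to\infty$.

Let $c$ be the constant of Eq.~(\ref{eq:expmom}) for $O=H_1$. Applying Bernstein's theorem on a fine grid of values of $\tau$ and interpolating linearly, we obtain even polynomials $\pi_\tau$, continuous in $\tau$ and of bounded degree, with $|\pi_\tau+\omega e^{-\omega\tau}|\leq\epsilon'e^{c\omega/4}$ for $\omega\geq0$. Set
\begin{equation}
p_\tau=1+\int_0^\tau\pi_{\tau'}\,d\tau'-\frac{\tau}{\tau_f}\left(1+\int_0^{\tau_f}\pi_{\tau'}\,d\tau'\right).
\end{equation}
This is an even polynomial in $\omega$, with $p_0=1$ and $p_{\tau_f}=0$. It differs from $p^0_\tau$ by at most $2\tau_f\epsilon'e^{c\omega/4}$, and their $\tau$ derivatives differ by at most $2\epsilon'e^{c\omega/4}$. Given $\epsilon>0$, we take $\tau_f$ large and then $\epsilon'$ small, independently of $N$. Eq.~(\ref{eq:expmom}) then gives
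\begin{equation}\label{eq:I12}
\int I_1\,d\sigma_{H_1}\leq-\chi_F+\epsilon N,\qquad\int I_2\,d\sigma_{H_1}\leq\chi_F+\epsilon N .
\end{equation}
Finally, we define the admissible operators $B_\tau=p_\tau(\ad_H)H_1$ and $\Phi_\tau=q_\tau(\ad_H)H_1$. Their spectral measures are $p_\tau^2\,\sigma_{H_1}$ and $q_\tau^2\,\sigma_{H_1}$, and $\dot\Phi_\tau=-B_\tau$.

\subsection{Upper bound on the fidelity}

We repeat the argument of Sec.~\ref{S.Upper} with $\phi_\pm(\tau)=e^{\pm\delta\Phi_\tau}\psi_\pm$. Note that $\phi_\pm(\tau_f)=\psi_\pm$ and $F\leq\|\phi_-(0)\|\,\|\phi_+(0)\|$. Let $\average{\cdot}_\pm$ be the normalized average in $\phi_\pm(\tau)$.

For small $\delta$ the commutator series of $(\partial_\tau e^{\pm\delta\Phi_\tau})e^{\mp\delta\Phi_\tau}$ and of $e^{\pm\delta\Phi_\tau}H(\lambda_\pm)e^{\mp\delta\Phi_\tau}$ are controlled by Eq.~(\ref{eq:nested}). Terms with an odd number of commutators are anti-Hermitian. Taking Hermitian parts, we get
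\begin{align}
-\partial_\tau\ln\|\phi_\pm\|&=\pm\delta\average{B_\tau}_\pm+O(N\delta^3),\\
E_0(\lambda_\pm)&=\average{H\pm\delta H_1+\tfrac{\delta^2}{2}[\Phi_\tau,[\Phi_\tau,H]]}_\pm+O(N\delta^3).
\end{align}
Combining these relations with the variational principle gives
\begin{equation}
-\partial_\tau\ln\|\phi_\pm\|\leq E_0(\lambda_\pm)-E_0\!\left[H\pm\delta(H_1-B_\tau)+\tfrac{\delta^2}{2}[\Phi_\tau,[\Phi_\tau,H]]\right]+O(N\delta^3).
\end{equation}
We expand both energies by Eq.~(\ref{eq:second}) and use $\average{[\Phi_\tau,[\Phi_\tau,H]]}=-2m_1(\Phi_\tau)$. The right side becomes
\begin{equation}
\pm\delta\average{B_\tau}+\delta^2\left[m_{-1}(H_1-B_\tau)-m_{-1}(H_1)+m_1(\Phi_\tau)\right]+o(N\delta^2).
\end{equation}
When we add the two signs the linear terms cancel, and integration over $\tau$ gives $\ln F\leq2\delta^2\int I_1\,d\sigma_{H_1}+o(N\delta^2)$. Since $\epsilon$ in Eq.~(\ref{eq:I12}) is arbitrary,
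\begin{equation}\label{eq:half}
-\ln F\geq2\delta^2\chi_F-o(N\delta^2).
\end{equation}
This holds for every local Hamiltonian with a stable gap, with or without a sign problem.

\subsection{Lower bound for transverse-field models}

We now specialize to spins $1/2$ with
\begin{equation}\label{eq:TF}
H(\mu)=U_\mu(\sigma^x)-\sum_j\Gamma_j(\mu)\,\sigma_j^z .
\end{equation}
Here $U_\mu$ is any local function of the $\sigma^x_j$, and near $\mu=\lambda$ all $\Gamma_j(\mu)$ are at least a constant $\Gamma>0$. The quench may act on $U_\mu$, on the transverse fields, or on both. In the eigenbasis of the $\sigma_j^x$, the operator $\sigma_j^z$ maps a configuration $s$ to the configuration $s^j$ with spin $j$ reversed, and $H(\mu)$ is stoquastic.

We first bound ratios of amplitudes of $\psi=\psi_\pm$. Fix $j$, and let $s$ maximize $r=\psi(s^j)/\psi(s)$. The eigenvalue equations at $s$ and at $s^j$ give
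\begin{equation}
\sum_i\Gamma_i\left[\frac{\psi(s^i)}{\psi(s)}-\frac{\psi(s^{ij})}{\psi(s^j)}\right]=U(s)-U(s^j).
\end{equation}
By maximality the terms with $i\neq j$ are nonnegative. Thus $\Gamma(r-1/r)\leq|U(s)-U(s^j)|$, and by locality all such ratios are bounded by a constant $r_0\geq1$ independent of $N$.

This allows a comparison of Dirichlet forms \cite{DS}. Let $s^Y$ denote $s$ with the spins of a set $Y$ reversed. Reversing them one at a time and using the Cauchy-Schwarz inequality, we have for any function $h$
\begin{equation}\label{eq:compare}
\sum_s\psi(s)\psi(s^Y)\,[h(s)-h(s^Y)]^2\leq|Y|\,r_0^{|Y|-1}\sum_{j\in Y}\sum_s\psi(s)\psi(s^j)\,[h(s)-h(s^j)]^2 .
\end{equation}

We apply Eq.~(\ref{eq:Ddot}) to the real Hamiltonians $H'=H(\lambda_\pm)\mp\delta B_\tau$. They are gapped for small $\delta$, and they join $H$ at $\tau=0$ to $H(\lambda_\pm)$ at $\tau=\tau_f$. They need not be stoquastic, which Eq.~(\ref{eq:dir}) does not require. Off the diagonal, $|H'_{ss'}|\leq R^\pm_{ss'}+\delta|(B_\tau)_{ss'}|$. A term of $B_\tau$ supported on $X$ only reverses subsets $Y\subseteq X$. By Eq.~(\ref{eq:compare}) and locality, the contribution of $\delta B_\tau$ to Eq.~(\ref{eq:dir}) is therefore at most $C\delta$ times that of $R^\pm$. Eq.~(\ref{eq:dirwork}) now bounds $\mathcal E$ by $1+C\delta$ times the irreversible work of the quench $H'\to H(\lambda_\pm)$, so that
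\begin{equation}
\mathcal E\leq\delta^2m_{-1}(B_\tau)+o(N\delta^2).
\end{equation}
With Eq.~(\ref{eq:cont}) and $2\sqrt{xy}\leq x+y$, we obtain
\begin{equation}
|\dot D_\pm|\leq\delta^2\left[m_{-3}(\dot B_\tau)+m_{-1}(B_\tau)\right]+o(N\delta^2).
\end{equation}
Since $D_\pm$ vanishes at $\tau=\tau_f$, it follows that $D_\pm[\psi_\lambda]\leq\delta^2\int I_2\,d\sigma_{H_1}+o(N\delta^2)$. Eqs.~(\ref{eq:jensen}) and (\ref{eq:I12}) then give the reverse of Eq.~(\ref{eq:half}). For every model of the form (\ref{eq:TF}) with a stable gap, we conclude that
\begin{equation}\label{eq:exact}
\lim_{\delta\to0}\,\sup_N\frac1N\left|\frac{-\ln F}{2\delta^2}-\chi_F\right|=0,\qquad
\lim_{\delta\to0}\,\sup_N\frac1N\left|\frac{\overline W}{\delta^2}-\tilde W\right|=0 ,
\end{equation}
the second relation being a case of Eq.~(\ref{eq:second}). Thus $\chi_F$ and $\tilde W$ in Eq.~(\ref{eq:PA}) may be replaced by $-\ln F/2\delta^2$ and $\overline W/\delta^2$, each with an error per site that vanishes with $\delta$ however large the system is.

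\section{Irreversible work and fidelity near the critical point of quantum Ising models}\label{S.Ising}

\subsection{Longitudinal quench in any dimension}

On a $d$-dimensional periodic cubic lattice, consider
\begin{equation}
H(\mu)=-\sum_{\langle ij\rangle}\sigma_i^x\sigma_j^x-\Gamma\sum_j\sigma_j^z-\mu\sum_j\sigma_j^x .
\end{equation}
The interaction commutes with $H_1$, so $K(t)=\Gamma(\cosh2t-1)\sum_j\sigma_j^z\leq2N\Gamma\sinh^2t$. Eq.~(\ref{eq:main}) becomes
\begin{equation}\label{eq:long}
-\frac{\ln F}{N}\geq\frac2\delta\int_0^{\overline w}\mathrm{arcsinh}\sqrt{\frac{u}{2\Gamma}}\,du .
\end{equation}
The same formula holds for arbitrary $\sigma^x\sigma^x$ couplings, including frustrated or random ones.

Take $\lambda=0$. As $N\to\infty$ the work per site tends to $\int_0^\delta\mathcal M(\mu)\,d\mu$, where $\mathcal M$ is the ground-state magnetization. Bj\"ornberg and Grimmett proved that, at the critical transverse field and for every $d\geq1$, there is $c>0$ with $\mathcal M(\mu)\geq c\mu^{1/3}$ for small $\mu>0$ (Sec.~6 of Ref.~\cite{BG}). Hence $\lim_N\overline w\geq\frac34c\,\delta^{4/3}$. Eq.~(\ref{eq:long}) then gives, at criticality and for small $\delta$,
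\begin{equation}
\liminf_{N\to\infty}\left(-\frac{\ln F}{N}\right)\geq c'\delta ,\qquad c'>0 .
\end{equation}
The quadratic law of Eq.~(\ref{eq:exact}) therefore fails at the critical point in every dimension. In $d=3$ the exponent one is the value predicted, up to logarithms, by the scaling theory of Ref.~\cite{RD}.

\subsection{Scaling and the transverse quench}

Let a quench of the type treated in Eq.~(\ref{eq:sandwich}) start at a critical point $\lambda_-$, and put $y=\mu-\lambda_-$. Suppose that $\tilde W\leq CNy^{-\alpha}$ and $\Delta(\mu)\geq cy^{z\nu}$, with $\alpha+z\nu<2$ and $\alpha<2$. Then $W_*\leq W_-\leq C'Ny^{2-\alpha}$, and Eq.~(\ref{eq:sandwich}) gives
\begin{equation}
-\ln F\leq C''N\delta^{\,2-\alpha-z\nu}.
\end{equation}
Under hyperscaling, $2-\alpha=(d+z)\nu$, the exponent equals $d\nu$. This derives one side of the scaling law $\ln F\sim-N\delta^{d\nu}$ of Ref.~\cite{RD} from bounds on the energy and the gap, with no scaling assumption on the fidelity.

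The chain $H(\mu)=-\sum_j(\sigma_j^x\sigma_{j+1}^x+\mu\sigma_j^z)$ studied in Ref.~\cite{PA} provides a check. For even $N$, its even-parity sector satisfies the hypotheses of Eq.~(\ref{eq:sandwich}) in the $\sigma^z$ basis. With $\lambda_-=1$ and $0<y\leq1/2$, the exact solution gives $\Delta(\mu)\geq4y$ in this sector and $\tilde W\leq CN\ln(1/y)$. We obtain $-\ln F\leq C'N\delta\ln(1/\delta)$, within a logarithm of the exact behavior, which is linear in $\delta$ \cite{RD}. In the other direction, $\overline w$ is of order $\delta^2\ln(1/\delta)$ in the thermodynamic limit, and Eq.~(\ref{eq:faster}) yields a lower bound of order $N\delta^2\ln^{3/2}(1/\delta)$. The universal bound thus shows that the fidelity is more singular than the work, but it is not tight for this quench.

\section{Conclusions}\label{S.Concl}

We have extended the relation between irreversible work and fidelity from infinitesimal quenches of finite systems to finite quenches of macroscopic ones. For every local Hamiltonian, extensive irreversible work implies an exponentially small fidelity, with a rate bounded below by the $3/2$ power of the work density. For stoquastic Hamiltonians with a diagonal perturbation, the work and the gap also bound the fidelity from below. For transverse-field models with a stable gap, the fidelity susceptibility gives the exact leading coefficient of $\ln F$, uniformly in the size.

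Our lower bounds on $F$ rely on the positivity of the ground states, and Eq.~(\ref{eq:exact}) assumes the stability of the gap. It would be interesting to decide whether Eq.~(\ref{eq:half}) is an equality in every stably gapped phase, where interference between amplitudes of different sign must be controlled.

\end{document}
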